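# Auto-equivalences of the modular categories $\mathcal C(\mathfrak g,k)$: the remaining Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the monoidal and braided auto-equivalence groups of $\mathcal C(\mathfrak g,k)$ in types $D_r$, $E_6$, $E_7$, $E_8$ and $F_4$, at every level. With Edie-Michell's theorem for types $A,B,C,G$, this completes the classification for all simple Lie algebras. We also prove that $\mathcal C(\mathfrak f_4,k)$, $k\ge3$, is determined by its modular data. This gives an unconditional construction of the braid-reversing auto-equivalence of $\mathcal C(\mathfrak f_4,4)$.

## 1. Introduction

Let $\mathcal C=\mathcal C(\mathfrak g,k)$. Write $\mathrm{Eq}(\mathcal C)$ and $\mathrm{EqBr}(\mathcal C)$ for its groups of monoidal and braided auto-equivalences, up to isomorphism. An auto-equivalence is *gauge* if it fixes every simple object.

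**Previous results.** Gannon [Ga] classified the automorphisms of the fusion rings. Gannon, Ruelle and Walton [GRW] classified the *automorphism invariants*, the permutations of simple objects that preserve $S$ and $T$. Neither paper decides which permutations lift to functors, or in how many ways.

Edie-Michell [EM] computed $\mathrm{Eq}$ and $\mathrm{EqBr}$ in types $A,B,C,G$. For the other types he left open both the gauge groups and the existence of the exceptional auto-equivalences. Morrison, Snyder and Thurston [MST] describe a braid-reversing auto-equivalence of $\mathcal C(\mathfrak f_4,4)$, conditional on their quantum sufficiency conjecture. For quantum groups away from roots of unity, the auto-equivalences were found by Neshveyev and Tuset [NT].

**New results.** Let $U$ be the universal grading group of $\mathcal C$, and let $\Gamma$ be the automorphism group of the Dynkin diagram.

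**Theorem A.** *In types $D,E,F,G$, at every level, the group of gauge auto-equivalences is $H^2(U,\mathbb C^\times)$. This is $\mathbb Z_2$ for $D_r$ with $r$ even, and is trivial otherwise. Every braided gauge auto-equivalence is trivial.*

**Theorem B.** *Let $\mathcal C$ be $\mathcal C(\mathfrak f_4,k)$ with $k\ge3$, or $\mathcal C(\mathfrak g_2,k)$ with $k\geq2$. Let $V$ be the object corresponding to the representation of dimension $26$, respectively $7$. Let $\pi$ be a bijection from the simple objects of $\mathcal C$ to those of a modular category $\mathcal C'$, preserving fusion rules, dimensions and twists. Then there is a braided equivalence $\mathcal C\to\mathcal C'$ sending $V$ to $\pi V$.*

**Theorem C.** *The auto-equivalence groups are given by the following tables. In the first, $r\geq4$ and $p$ is the number of distinct primes dividing $r$. We put $\bar\Gamma=\Gamma$ for $k\ge3$ and $\bar\Gamma=1$ for $k\le2$.*

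| Level of $D_r$ | Condition | $\mathrm{Eq}$ | $\mathrm{EqBr}$ |
|---|---|---|---|
| $k$ odd | $r$ odd | $\bar\Gamma\times\mathbb Z_2$ | $\bar\Gamma\times\mathbb Z_2$ |
| | $r\equiv2\ (4)$ | $\bar\Gamma\times\mathbb Z_2^2$ | $\bar\Gamma\times\mathbb Z_2$ |
| | $r\equiv4\ (8)$ | $\bar\Gamma\times\mathbb Z_2\times S_3$ | $\bar\Gamma\times S_3$ |
| | $r\equiv0\ (8)$ | $\bar\Gamma\times\mathbb Z_2\times S_3$ | $\bar\Gamma\times\mathbb Z_2$ |
| $k\ge4$ even | $r$ odd, $k\equiv0\ (4)$ | $\mathbb Z_4\times\mathbb Z_2$ | $\mathbb Z_2$ |
| | $r$ odd, $k\equiv2\ (4)$ | $\mathbb Z_2^3$ | $\mathbb Z_2^2$ |
| | $r$ even, $rk\equiv0\ (8)$ | $\mathbb Z_2^5\rtimes\Gamma$ | $\mathbb Z_2\times\Gamma$ |
| | $r\equiv k\equiv2\ (4)$ | $\mathbb Z_2^5\rtimes\Gamma$ | dihedral of order $8$ |
| $k=2$ | $r$ odd | $\mathbb Z_2^{p+1}$ | $\mathbb Z_2^p$ |
| | $r\equiv2\ (4)$ | $(\mathbb Z_2^3\rtimes\Gamma)\times\mathbb Z_2^{p-1}$ | $\mathbb Z_2^p$ |
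| | $r\equiv0\ (4)$ | $(\mathbb Z_2^4\rtimes\Gamma)\times\mathbb Z_2^{p-1}$ | $\Gamma\times\mathbb Z_2^{p-1}$ |

| Type | Level | $\mathrm{Eq}$ | $\mathrm{EqBr}$ |
|---|---|---|---|
| $E_6$ | $k=1,2$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| | $k\equiv0\ (3)$ | $\mathbb Z_6$ | $\mathbb Z_2$ |
| | all other $k$ | $\mathbb Z_2^2$ | $\mathbb Z_2^2$ |
| $E_7$ | $k\equiv0\ (4)$ | $\mathbb Z_2$ | $1$ |
| | $k\equiv2\ (4)$, $k>2$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $E_8$ | $k=4$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $F_4$ | $k=3$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| | $k=4$ | $\mathbb Z_2$ | $1$ |
| $G_2$ | $k=4$ | $\mathbb Z_2$ | $\mathbb Z_2$ |

*At all other levels of $E_7,E_8,F_4,G_2$, both groups are trivial. The nontrivial auto-equivalence of $\mathcal C(\mathfrak f_4,4)$ reverses the braiding.*

The actions in the semidirect products are specified in §5.3 and §6. The $G_2$ row is due to [EM]. We include it because our proof does not need the unpublished work of Ostrik and Snyder used there.

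Comparing Theorem C and [EM] with Tables 1 and 2 of [GRW] gives the following.

**Corollary.** *For every simple $\mathfrak g$ and every $k$, each automorphism invariant is induced by exactly one braided auto-equivalence.*

## 2. Conventions and quoted results

From now on $\mathfrak g$ has type $D,E,F$ or $G$, with Bourbaki's numbering. Put $\kappa=k+h^\vee$. We realise $\mathcal C$ as the semisimplified category of tilting modules at $q=e^{\pi i/\ell\kappa}$, where $\ell$ is the lacing number [AP]. It is a unitary modular category [We].

Its simple objects are the $V_\lambda$, with $\lambda=\sum\lambda_i\omega_i$ in the level $k$ alcove $P_k$. We write $\theta_X$ for twists, $|X|\in U$ for degrees, and $A$ for the group of invertible objects. The adjoint and pointed subcategories are $\mathcal C_{\rm ad}$ and $\mathcal C_{\rm pt}$. The highest root is $\tilde\alpha$ and the highest short root is $\psi$. In simply laced types all roots count as short.

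The group $\Gamma$ acts by braided auto-equivalences [EM]. Call a fusion automorphism *standard* if it is the product of an element of $\Gamma$ and a map $X\mapsto\sigma(|X|)\otimes X$, with $\sigma\in\mathrm{Hom}(U,A)$. We use the following results.

* **(F1)** [Ga, §3] Every fusion automorphism is standard, except possibly for $D_r$ at level $2$ and in the seven *exceptional cases*
$$(E_7,3),\ (E_8,4),\ (E_8,5),\ (F_4,3),\ (F_4,4),\ (G_2,3),\ (G_2,4).$$
* **(F2)** [GRW] For $E_8,F_4,G_2$, and for $E_7$ at odd level, nontrivial automorphism invariants occur only for $(E_8,4)$, $(F_4,3)$ and $(G_2,4)$. In each of these there is exactly one, and it moves $V_\psi$.
* **(F3)** [Ni, §4.2] A modular category with no nontrivial invertible objects and no nontrivial Deligne factorisation has no braidings other than the given one and its reverse.
* **(F4)** The modular data determine the trace of the rotation on $\mathrm{Hom}(\mathbf 1,X^{\otimes n})$ [NS, Theorem 7.5]. They also determine the scalar by which $c_{X,X}$ acts on a multiplicity-one summand of $X\otimes X$ (Bantay's formula; see [NRW]).

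## 3. Proof of Theorem A

### 3.1. Reduction to a fusion graph

Represent a gauge auto-equivalence by $(\mathrm{Id},J)$. Here $J_{X,Y}\in\mathrm{Aut}(X\otimes Y)$ is natural and unital, and satisfies
$$J_{X\otimes Y,Z}(J_{X,Y}\otimes1)=J_{X,Y\otimes Z}(1\otimes J_{Y,Z}).\tag{1}$$
Iterating $J$ gives an automorphism $J_w$ of each tensor word $w$ in simple objects. For $f:w\to w'$ put $\Phi(f)=J_{w'}^{-1}fJ_w$. The operation $\Phi$ preserves composition and tensor products.

Fix a self-dual simple object $V$, and put $H(\lambda,\mu)=\mathrm{Hom}(V_\mu,V_\lambda\otimes V)$. These are the edge spaces of the fusion graph of $V$. Any function $\eta:P_k\to\mathbb C^\times$ with $\eta(0)=1$ *rescales* $J$ to an isomorphic tensor structure. This multiplies $\Phi$ on $H(\lambda,\mu)$ by $\eta(\lambda)\eta(V)/\eta(\mu)$.

**Lemma 1.** *Suppose that $\mathcal C_{\rm ad}\subset\langle V\rangle$, and that either $|V|\ne0$ or the fusion graph has a loop. If $\Phi$ is the identity on every $H(\lambda,\mu)$, then $J$ comes from a $2$-cocycle on $U$.*

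*Proof.* The hypothesis says that $J_{X,V}=1$ for all $X$. By (1) and naturality, $J_{X,Y\otimes Z}=J_{X,Y}\otimes1$ for all $Z\in\langle V\rangle$.

Let $X,Y$ be simple, and take $Z=Y^*\otimes Y$. Apply naturality to $\mathrm{coev}\otimes1:Y\to Y\otimes Y^*\otimes Y$, and then cap off $Y\otimes Y^*$. This gives
$$\mathrm{ptr}_Y(J_{X,Y})\otimes1_Y=\dim(Y)\,J_{X,Y}.$$
So $J_{X,Y}$ is a scalar $j(X,Y)$. By the first paragraph it depends on $Y$ only through $|Y|$.

Now (1) for $(X,V,Y)$ gives $j(X',Y)=j(X,Y)j(V,Y)$ whenever $X'\subset X\otimes V$. The graph is undirected, so $j(V,Y)^2=1$. If there is a loop, then $j(V,Y)=1$. If $|V|\neq0$, objects of equal degree are joined by paths of even length. In either case $j(X,Y)$ depends on $X$ only through $|X|$. ∎

In our applications $\dim H(\lambda,\mu)\le1$ for $\lambda\ne\mu$. So $\Phi$ acts on a non-loop edge by a scalar $\phi(\lambda,\mu)$. If $\Phi$ fixes the pairing $V\otimes V\to\mathbf 1$, then $\phi(\lambda,\mu)\phi(\mu,\lambda)=1$.

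Suppose that $\phi(\lambda,\mu)=\eta(\mu)/\eta(\lambda)$ is a coboundary. We may take $\eta(0)=1$, and then $\eta(V)=1$ by unitality. Rescaling by $\eta$ trivialises $\phi$ and does not change the action on loops. It therefore suffices to show that, after a rescaling, **$\Phi$ is trivial on loops and $\phi$ is a coboundary**.

Until §3.4, take $V=V_\psi$. Its nonzero weights are the short roots. Put $\alpha_0=-\tilde\alpha$, and let $\lambda_0$ be the affine Dynkin label. A short root $\alpha$ satisfies $\langle\alpha,\alpha_i^\vee\rangle\ge-1$ unless $\alpha=-\alpha_i$. The Kac–Walton formula therefore gives
$$V_\lambda\otimes V=V_\lambda^{\oplus n(\lambda)}\oplus\bigoplus_{\alpha\text{ short},\ \lambda+\alpha\in P_k}V_{\lambda+\alpha},\tag{2}$$
where
$$n(\lambda)=\#\{i\ge1:\alpha_i\text{ short}\}-\#\{i\ge0:\alpha_i\text{ short},\ \lambda_i=0\}.$$

In §§3.2–3.3, assume $k\ge3$ if $\mathfrak g$ is simply laced. Then $n(\psi)=1$. Choose $m:V\otimes V\to V$ and $s:V\to V\otimes V$ with $ms=1$, and rescale so that $\Phi$ fixes both. Then $\Phi$ also fixes the pairing, because $m$ is a multiple of $s$ with one leg bent.

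### 3.2. Triangles

Let $\mathcal O=\mathbb C[z]_{(z-q)}$. For $\lambda\in P_k$, the Weyl module over $\mathcal O$ is tilting and has irreducible reduction. Morphism spaces between tilting modules are free over $\mathcal O$ and commute with base change. Thus, before semisimplification, morphism spaces between tensor products of the $V_\lambda$ have their classical dimensions.

For an intertwiner $f:V_\mu\to V_\lambda\otimes V$, define $\langle f\rangle\in V$ by
$$f(v_\mu)=v_\lambda\otimes\langle f\rangle+(\text{terms whose first factor has lower weight}).$$
Irreducibility of $V_\lambda$ implies $\langle f\rangle\ne0$ for $f\ne0$. We use the same notation for Verma modules $M_\lambda$.

**Lemma 2.** *Let $\lambda,\mu,\nu\in P_k$ be distinct and pairwise adjacent. If $f\in H(\lambda,\mu)$ and $g\in H(\mu,\nu)$ are nonzero, then $h=(1\otimes m)(f\otimes1)g$ is nonzero. Consequently*
$$\phi(\lambda,\mu)\phi(\mu,\nu)=\phi(\lambda,\nu).$$

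*Proof.* The argument uses the dynamical Weyl group of Tarasov–Varchenko and Etingof–Varchenko [EV].

The spaces containing $f,g,m,h$ are one-dimensional both before and after semisimplification. We may therefore lift $f,g,m$ to generators over $\mathcal O$. For each short root $\alpha$, let $x_\alpha$ generate the $\alpha$-weight space of $V$ over $\mathcal O$. Write $\sim$ for equality up to a unit of $\mathcal O$. Then
$$\langle f\rangle\sim x_{\mu-\lambda},\qquad\langle g\rangle\sim x_{\nu-\mu},\qquad\langle h\rangle=y\,x_{\nu-\lambda},$$
and we must show that $y$ is a unit. Over $\mathbb C(z)$, dominant Verma modules are projective in the BGG category. So $f,g$, and hence $h$, lift to intertwiners of Verma modules with the same leading terms.

*Step 1: one reflection.* Let $f':M_{\mu'}\to M_{\lambda'}\otimes V$ have leading term $y'x_\alpha$, where $\alpha=\mu'-\lambda'$ is a short root. Suppose that
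$$a=\langle\lambda'+\rho,\alpha_i^\vee\rangle,\qquad b=\langle\mu'+\rho,\alpha_i^\vee\rangle$$
are positive integers, and that $[n]_i$ is a unit for $1\le n\le\max(a,b)$.

The vectors $F_i^av_{\lambda'}$ and $F_i^bv_{\mu'}$ generate Verma submodules $M_{s_i\cdot\lambda'}$ and $M_{s_i\cdot\mu'}$. The module $(M_{\lambda'}/M_{s_i\cdot\lambda'})\otimes V$ is integrable for the $i$-th copy of $\mathfrak{sl}_2$. Hence $f'$ restricts to a map $M_{s_i\cdot\mu'}\to M_{s_i\cdot\lambda'}\otimes V$. We claim that its leading term is $\sim y'x_{s_i\alpha}$.

Only the part $\sum_nF_i^nv_{\lambda'}\otimes\xi_n$ of $f'(v_{\mu'})$ contributes. Here $\xi_n$ has weight $\alpha+n\alpha_i$, and $\xi_0=y'x_\alpha$.

* If $b\ge a$, then $\xi_n=0$ for $n>0$. Applying $F_i^b$, the new leading term is $\sim\left[{b\atop a}\right]_iF_i^{b-a}\xi_0$.
* If $d=a-b>0$, then $\xi_n=0$ for $n>d$, and the new leading term is $\sim\xi_d$. Since $E_i$ kills the sum, $[n]_i[a-n]_i\,\xi_n\sim E_i\xi_{n-1}$. So $\xi_d\sim E_i^d\xi_0$.

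Divided powers give isomorphisms between extremal weight spaces. The claim follows in both cases.

*Step 2: moving to the highest weight.* Choose a Weyl group element $w$ with $w(\nu-\mu)=\psi$. Apply Step 1 to $f,g,h$ along a reduced word for $w$. The integers $a,b$ that occur have the form $\langle\chi+\rho,\gamma^\vee\rangle$, with $\chi\in P_k$ and $\gamma$ a positive root of the same length as $\alpha_i$. The alcove inequalities give the hypotheses of Step 1.

The final restriction of $g$ sends its generator to a unit times $v_{w\cdot\mu}\otimes x_\psi$. There are no further terms, since $\psi$ is the highest weight of $V$. Restriction commutes with composition, so
$$y\,x_{\alpha+\psi}\sim m(x_\alpha\otimes x_\psi),\qquad\alpha=w(\mu-\lambda).$$

*Step 3: the right side is nonzero at $q$.* The vector $x_{-\psi}\otimes x_\psi$ generates $V\otimes V$. Its image under $m$ is thus a nonzero vector of weight zero, and some $E_i$ does not kill it. Hence $m(x_{\alpha_i-\psi}\otimes x_\psi)\ne0$.

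The stabiliser of $\psi$ is transitive on the short roots $\alpha$ with $\langle\alpha,\psi^\vee\rangle=-1$. In types $D,E$ these are the weights of a minuscule module for the Levi subalgebra. In $F_4$ they are the eight vectors $\frac12(-1,\pm1,\pm1,\pm1)$. In $G_2$ they are two roots exchanged by a reflection.

For $\alpha_j\perp\psi$, the map $x\mapsto m(x\otimes x_\psi)$ commutes with the divided powers of $E_j$ and $F_j$. So nonvanishing for one such $\alpha$ gives it for all. ∎

### 3.3. Coboundaries and loops

**Lemma 3.** *The function $\phi$ is a coboundary, and $\mathcal C_{\rm ad}\subset\langle V\rangle$.*

*Proof.* Fix $\lambda\in P_k$. Let $L=\{i\ge1:\lambda_i=0\}$, with parabolic Weyl group $W_L$. The lower neighbours of $\lambda$ are the dominant weights $\lambda-\alpha$ with $\alpha$ a positive short root; these lie in $P_k$ automatically. We have $\langle\alpha,\alpha_i^\vee\rangle\le1$ unless $\alpha=\alpha_i$. So the roots that occur form the set
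$$\Delta(\lambda)=\{\alpha\text{ short}:\alpha\text{ is }L\text{-antidominant and }\langle\lambda,\alpha^\vee\rangle\ge2\}.$$

We show that the lower neighbours span a connected subgraph. Let $\alpha\in\Delta(\lambda)$, and let $\alpha'$ be its $L$-dominant $W_L$-conjugate. Suppose $\alpha'\ne\psi$. The short roots form an irreducible simply laced root system, whose only dominant root is $\psi$. So $(\alpha',\delta)<0$ for some positive short root $\delta$. This $\delta$ is not supported on $L$, so $(\lambda,\delta)>0$.

Put $\beta'=\alpha'+\delta$, a short root, and let $\beta$ be its $L$-antidominant conjugate. Then $\beta\in\Delta(\lambda)$ and $(\lambda,\beta)>(\lambda,\alpha)$. Vectors in a common chamber maximise the inner product between their orbits, so
$$(\alpha,\beta)\ge(\alpha',\beta')>0.$$
Hence $\lambda-\alpha$ and $\lambda-\beta$ are adjacent. Iterating, we reach the unique element of $\Delta(\lambda)$ in $W_L\psi$. This proves connectivity.

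Now define $\eta$ by induction on height. If $\lambda$ has no lower neighbour, put $\eta(\lambda)=1$. Otherwise put $\eta(\lambda)=\eta(\mu)\phi(\mu,\lambda)$ for a lower neighbour $\mu$. By Lemma 2 and induction, adjacent choices of $\mu$ give the same value. Hence all choices do, and $\phi$ is a coboundary.

Finally, $\Delta(\lambda)$ is empty only if $\langle\lambda,\psi^\vee\rangle\le1$, that is, if $\lambda$ is zero or minuscule. So every $\lambda\in P_k$ in the root lattice is joined to $0$. ∎

**Lemma 4.** *The action of $\Phi$ on every $H(\lambda,\lambda)$ is trivial.*

*Proof.* First let $\lambda$ be a fundamental weight, so that $\dim H(\lambda,\lambda)\le1$. Suppose $f\neq0$ and $\Phi(f)=\chi f$. Then $(1\otimes s)f$ is a nonzero $\chi$-eigenvector in
$$\mathrm{Hom}(V_\lambda,V_\lambda\otimes V\otimes V)=\bigoplus_\mu H(\lambda,\mu)\otimes H(\mu,\lambda).$$
On this space $\Phi$ acts by $1$ when $\mu\ne\lambda$, and by $\chi^2$ when $\mu=\lambda$. So $\chi\in\{1,\chi^2\}$, and $\chi=1$.

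For general $\lambda$ we translate by Cartan components, as in [NT]. Work before semisimplification. For each short simple root $\alpha_i$ with $\lambda_i>0$, choose a nonzero $f_i:V_{\omega_i}\to V_{\omega_i}\otimes V$. The zero-weight vector $\langle f_i\rangle$ is killed by $E_j$ for $j\ne i$, and therefore not by $E_i$. So these vectors are linearly independent.

Let $\iota_i:V_\lambda\to V_{\lambda-\omega_i}\otimes V_{\omega_i}$ be the Cartan inclusion, with left inverse $p_i$. The morphisms
$$(p_i\otimes1)(1\otimes f_i)\iota_i$$
have leading terms $\langle f_i\rangle$. Their number is the classical multiplicity of $V_\lambda$ in $V_\lambda\otimes V$. So they form a basis, and their images span $H(\lambda,\lambda)$. These images are fixed by $\Phi$, since $\Phi$ fixes $f_i$ and scales $\iota_i$ and $p_i$ inversely. ∎

### 3.4. Low levels in simply laced types

At level $1$ the category is pointed, so $J$ is a $2$-cocycle on $U$.

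**Type $E$, level $2$.** By (2), the fusion graph of $V_\psi$ is as follows.

* For $E_6$: the path $0,\ \omega_2,\ \omega_1+\omega_6$ with a loop at its last vertex, and its two translates by invertible objects.
* For $E_7$: the path $0,\ \omega_1,\ \omega_6,\ 2\omega_7$, and the edge $\omega_2,\ \omega_7$ with a loop at $\omega_7$.
* For $E_8$: the path $0,\ \omega_8,\ \omega_1$. Here $|V|\ne0$.

Rescale so that $\Phi$ fixes the pairing. Then $\Phi$ acts on each loop by a sign. Tensoring on the left with invertible objects shows that these signs agree. A rescaling with $\eta(V)=\pm1$ removes them. The rest of the graph is a forest, so $\phi$ is a coboundary.

**Type $D_r$, level $2$.** We recall the standard description. The simple objects are:

* four invertibles $\mathbf 1$, $Z=V_{2\omega_1}$, $a_+$, $a_-$;
* objects $Y_1,\dots,Y_{r-1}$ of dimension $2$, all fixed by $Z$;
* four *spinors* $S_\pm,ZS_\pm$, of dimension $\sqrt r$.

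Put $Y_0=\mathbf 1\oplus Z$, $Y_r=a_+\oplus a_-$ and $Y_j=Y_{-j}=Y_{j+2r}$. Then
$$Y_i\otimes Y_j=Y_{i+j}\oplus Y_{i-j},\qquad a_\pm\otimes Y_j=Y_{j+r},\qquad S_\pm\otimes Y_1=S_\mp\oplus ZS_\mp.\tag{3}$$

Take $V=Y_1$, and rescale so that $\Phi$ fixes its pairing. The fusion graph is the disjoint union of a tree and the square $S_+,S_-,ZS_+,ZS_-$.

The inclusion $Z\to V\otimes V$ gives a $\Phi$-eigenvector in $\mathrm{Hom}(ZS_+,S_+\otimes V\otimes V)$. Its mate $ZS_+\otimes V\to S_+\otimes V$ is an isomorphism. So its components along both paths from $S_+$ to $ZS_+$ are nonzero. These two paths therefore have the same eigenvalue, and $\phi$ is a coboundary.

**End of the proof.** In every case Lemma 1 shows that $J$ comes from a $2$-cocycle $j$ on $U$. The resulting functor is braided exactly when $j$ is symmetric, that is, when $j$ is a coboundary. In particular, nontrivial classes give nontrivial auto-equivalences. This proves Theorem A. ∎

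## 4. The exceptional equivalences

Call a simple object $X$ of a modular category *trivalent* if it generates the category, is symmetrically self-dual, and has a multiplicity-free square containing $X$. In types $E_8,F_4,G_2$, all simple objects are symmetrically self-dual.

For trivalent $X$, choose duality maps $\cap,\cup$ and a nonzero $m:X\otimes X\to X$. Let $s$ be obtained from $m$ by bending a leg, and normalise so that $ms=1$. The vertex is rotation invariant. Indeed, $c=c_{X,X}$ acts on it by a scalar $\zeta$ with $\zeta^2=\theta_X^{-1}$, and rotation acts by $\theta_X\zeta^2=1$.

### 4.1. A criterion for generation

**Lemma 5.** *Let $X$ be a trivalent object of a unitary modular category $\mathcal C$. Suppose every braided auto-equivalence fixing $X$ is trivial. Then $c^{\pm1},m,s,\cap,\cup$ generate all morphisms between tensor powers of $X$.*

*Proof.* We use the Galois theory of Bruguières and Müger [Br, Mü]. Let $\mathcal D$ be the additive and idempotent completion of the subcategory generated by these morphisms. That subcategory is closed under adjoints, so $\mathcal D$ is semisimple. By semisimplicity and rigidity, $f\otimes\xi\mapsto(1\otimes\xi)f$ is an isomorphism
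$$\bigoplus_{T\in\mathrm{Irr}\,\mathcal D}\mathrm{Hom}_{\mathcal D}(Y,Y'\otimes T)\otimes\mathrm{Hom}_{\mathcal C}(T,\mathbf 1)\longrightarrow\mathrm{Hom}_{\mathcal C}(Y,Y').\tag{4}$$

Suppose $T$ is simple and $0\ne\xi\in\mathrm{Hom}_{\mathcal C}(T,\mathbf 1)$. By naturality, $1\otimes\xi$ kills $c_{T,Y'}c_{Y',T}-1$. By (4), $T$ is transparent in $\mathcal D$. Conversely, a transparent object of $\mathcal D$ becomes a multiple of $\mathbf 1$ in $\mathcal C$, by modularity.

The transparent objects thus have a symmetric fibre functor. So they form a category $\mathrm{Rep}(G)$ for a pro-reductive group $G$.

Let $g\in G$ act on (4) through the second tensor factor. The action respects composition because $g$ is a tensor automorphism of the fibre functor. It respects tensor products for the same reason, since the braidings needed to move $T$ to the right belong to $\mathcal D$. It fixes $\mathcal D$ pointwise. Hence $g$ defines a braided auto-equivalence of $\mathcal C$ fixing $X$.

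By hypothesis this auto-equivalence is trivial. So $g$ acts on $\mathrm{Hom}(X^{\otimes a},X^{\otimes b})$ by $\eta^{b-a}$, for some scalar $\eta$. Since $g$ fixes $m$, we have $\eta=1$. Thus $G$ acts trivially on every $\mathrm{Hom}_{\mathcal C}(T,\mathbf 1)$, and only $T=\mathbf 1$ contributes to (4). ∎

### 4.2. Reducing the width of a diagram

Let $\mathcal A$ be a strict linear braided monoidal category with objects $0,1,2,\dots$, where $n=1^{\otimes n}$. Suppose it is generated by the crossings $c^{\pm1}$ and by
$$m:2\to1,\qquad s:1\to2,\qquad\cap:2\to0,\qquad\cup:0\to2.$$
A subscript $i$ means that a morphism involves strands $i,i+1$ of its wider end. Put
$$E=\cup\cap,\qquad I=sm,\qquad\mathcal W=\mathrm{span}\{1,c,c^{-1},E,I\}.$$
Assume the following.

* **(R1)** $\mathcal W$ is an algebra, and it acts by scalars on each of $m,s,\cap,\cup$. Also $ms$ and $\cap\cup$ are scalars, and $m\cup=0=\cap s$.
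* **(R2)** The zigzag identities hold. Bending either leg interchanges $m$ and $s$. Both $m_2s_1$ and $m_1s_2$ lie in $\mathcal W$.
* **(R3)** There is $e\in\mathcal W$ such that, for each $\varepsilon=\pm1$ and $\{a,b\}=\{1,2\}$,
$$\mathcal W=\mathrm{span}\{1,c^\varepsilon,e,E,I\},\qquad e_ac_b^\varepsilon e_a\in\mathrm{span}\{e_a,\ e_aE_be_a,\ e_aI_be_a\}.$$

The last condition is the Birman–Murakami–Wenzl relation, modulo narrower diagrams. Let $\mathcal A_{\le n}$ be the span of those composites of generators which never have more than $n$ strands.

**Lemma 6.** *Every morphism $a\to b$ lies in $\mathcal A_{\le\max(a,b)}$. In particular, $\mathrm{End}(0)$ consists of scalars.*

*Proof.* An *excursion of length $l$* is a composite
$$\mathsf d_i\;w^{(1)}_{i_1}\cdots w^{(l)}_{i_l}\;\mathsf u_j,$$
where $\mathsf d\in\{m,\cap\}$, $\mathsf u\in\{s,\cup\}$, and the boxes $w^{(h)}\in\mathcal W$ act on $n$ strands. It suffices to show that every excursion lies in $\mathcal A_{\le n-1}$. Indeed, we can then cut a composite wherever its width is not maximal, and lower its maximal width.

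We use induction on $l$ and, for fixed $l$, downward induction on $i+j$.

Suppose $l=0$. If $i=j$, use (R1). If $|i-j|=1$, use (R2). Otherwise the two morphisms can be interchanged, which lowers the width.

Suppose $l>0$, and work modulo $\mathcal A_{\le n-1}$. An excursion containing a box $1$ is shorter. One containing $E$ or $I$ is a product of two shorter excursions. All of these vanish by induction. In particular, any box may be assumed to be $c^{\pm1}$.

*Braid moves.* Consider consecutive boxes $w_aw'_bw''_a$ with $|a-b|=1$. We may assume $w'=c^\varepsilon$, and then, by (R3), that $w,w''\in\{c^\varepsilon,e\}$. If both are $e$, the excursion vanishes by (R3). Otherwise one of the identities
$$c_a^\varepsilon c_b^\varepsilon w''_a=w''_bc_a^\varepsilon c_b^\varepsilon,\qquad w_ac_b^\varepsilon c_a^\varepsilon=c_b^\varepsilon c_a^\varepsilon w_b$$
applies. So we may perform braid moves on the index word $(i_1,\dots,i_l)$.

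Distant indices commute, and two equal adjacent indices shorten the excursion. By Tits' solution of the word problem, we may assume that the index word is a reduced word for a permutation $\tau\in S_n$. We may also replace it by any other reduced word for $\tau$.

*Slides.* Naturality of the braiding gives
$$\mathsf d_i\,c_{i\pm1}^\varepsilon=\beta\,\mathsf d_{i\pm1}\,c_i^{-\varepsilon},\tag{5}$$
where $\beta$ is an identity or a crossing on $n-1$ strands. There is a mirror identity for $\mathsf u_j$.

Suppose some reduced word for $\tau$ begins with $h$.

* If $h=i$, the first box is absorbed by $\mathsf d_i$.
* If $|h-i|\ge2$, it commutes past $\mathsf d_i$, which shortens the excursion.
* If $h=i+1$, then (5) increases $i$ and preserves $l$.

In all three cases we are done. The same reasoning applies at the other end. So we may assume that every reduced word begins with $i-1$ and ends with $j-1$.

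Then $\tau$ has exactly one left descent and one right descent. Such a permutation exchanges two adjacent blocks, and its crossings form a rectangular grid. If $l>1$, some reduced word therefore begins with $(i-1,i)$ or ends with $(j,j-1)$. In the first case (5) gives
$$\mathsf d_ic_{i-1}^\varepsilon w_i=\beta\,\mathsf d_{i-1}(c^{-\varepsilon}w)_i,$$
which shortens the excursion. The second case is symmetric.

If $l=1$, then $i=j$. By (5) and (R1), the excursion is a multiple of $\beta\,\mathsf d_{i-1}\mathsf u_i$, which has length zero. ∎

### 4.3. Proof of Theorem B

The strategy is that of reconstruction theorems such as [TW] and [MPS].

The object $V$ is trivalent. In type $F_4$, formula (2) gives
$$V\otimes V=\mathbf 1\oplus V\oplus V_{\omega_1}\oplus V_{\omega_3}\oplus V_{2\omega_4},\qquad V_{\omega_1}\otimes V=V\oplus V_{\omega_3}\oplus V_{\omega_1+\omega_4}.$$
On the last three summands of $V\otimes V$, the eigenvalues of $c^2$ are $x^{-3},1,x$, where $x=e^{2\pi i/\kappa}$. They are distinct. Let $e$ be the projection onto $V_{\omega_1}$.

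In type $G_2$ there are two summands besides $\mathbf 1$ and $V$. On them $c^2$ has the distinct eigenvalues $1$ and $e^{4\pi i/3\kappa}$. Put $e=0$.

In both types, each of the sets $\{1,c,c^{-1},E,I\}$ and $\{1,c^\varepsilon,e,E,I\}$ spans $\mathrm{End}(V\otimes V)$.

The bijection $\pi$ preserves the modular data. By (F4), $V'=\pi V$ is trivalent. Identify $\mathrm{End}(V\otimes V)$ with $\mathrm{End}(V'\otimes V')$ by matching minimal idempotents. This preserves traces, $E$ and $I$. By (F4) it also preserves $c$.

*The rotations agree.* Let $R,R'$ be the one-click rotations on this common space. Both are involutions, and both are isometries of the nondegenerate form $\mathrm{tr}(xy)$. Both interchange $1$ with $E$, and $c$ with $c^{-1}$. Hence $R^{-1}R'$ fixes a hyperplane pointwise, so it is the identity or a reflection.

By (F4), $R$ and $R'$ have the same trace. Being involutions, they then have the same determinant. Therefore $R=R'$.

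Let $\mathcal A$ be the linear monoidal subcategory of the direct product $\mathcal C\times\mathcal C'$ generated by the pairs of corresponding generators, on the objects $(V^{\otimes n},V'^{\otimes n})$. Its space $\mathcal W$ is the graph of our identification. So (R1) holds. Condition (R2) holds because $m_2s_1=m_1s_2=R(I)$. In type $G_2$, (R3) is immediate.

*(R3) in type $F_4$.* Consider the three elements
$$e_1,\qquad e_1E_2e_1,\qquad e_1I_2e_1\tag{6}$$
of $\mathrm{End}_{\mathcal C}(V_{\omega_1}\otimes V)\cong\mathbb C^3$. The first is the identity. The second is nonzero exactly on $V$.

The third is a nonzero multiple of $f^\dagger f$, where $f$ is the restriction of $m_2$ to $V_{\omega_1}\otimes V$. It vanishes on $V_{\omega_1+\omega_4}$, which does not occur in $V\otimes V$. It is nonzero on $V_{\omega_3}$, by Lemma 2 for the triangle $(\omega_4,\omega_1,\omega_3)$. So (6) is a basis.

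For $w,w'\in\mathcal W$, consider the closed diagram $\mathrm{tr}(e_1w_2e_1w'_2)$. The two boxes $e$ are joined along two adjacent legs, and so are the boxes $w,w'$. Each pair combines into a single box by rotation and multiplication. The two resulting boxes are joined along all four legs. The value of the diagram is thus computed from the product, trace and rotation on $\mathcal W$. Hence it is the same in $\mathcal C$ and $\mathcal C'$.

It follows that (6) has the same invertible Gram matrix in $\mathcal C'$, so it is a basis there too. It also follows that $e_1c_2^\varepsilon e_1$ has the same coordinates in both categories. This proves (R3) for $(a,b)=(1,2)$. Rotation through $180^\circ$ gives the other case.

*Conclusion.* By Lemma 6, the two components of any endomorphism in $\mathcal A$ have the same trace. By (F2), Theorem A and Lemma 5, the projection $\mathcal A\to\mathcal C$ is full.

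The trace pairing between $\mathcal A(a,b)$ and $\mathcal A(b,a)$ therefore has rank $\dim\mathrm{Hom}_{\mathcal C}(V^{\otimes a},V^{\otimes b})$. This equals the corresponding dimension in $\mathcal C'$. So the projection $\mathcal A\to\mathcal C'$ is full as well.

The kernel of each projection is now the radical of the pairing. The two kernels intersect in zero, so both vanish. After additive and idempotent completion, both projections are braided equivalences. ∎

### 4.4. Existence in the exceptional cases

For $(F_4,3)$ and $(G_2,4)$, apply Theorem B with $\mathcal C'=\mathcal C$ and with $\pi$ the invariant from (F2). This gives a nontrivial braided auto-equivalence.

**Proposition 7.** *There is a braided equivalence $\mathcal C(\mathfrak f_4,4)\simeq\mathcal C(\mathfrak f_4,4)^{\rm rev}$.*

*Proof.* Here $\kappa=13$ and $\rho=\frac12(11,5,3,1)$. Define $\pi\lambda\in P_4$ by requiring $\pi\lambda+\rho$ to be conjugate to $5(\lambda+\rho)$ under the affine Weyl group. The vector
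$$5\rho-13(2,1,1,0)=\tfrac12(3,-1,-11,5)$$
is Weyl conjugate to $\rho$, so $\pi0=0$. Hence $\pi$ is a Galois fusion automorphism [Ga, §2.3].

Squared lengths of weights are integers, and $|\pi\lambda+\rho|^2\equiv25|\lambda+\rho|^2\pmod{26}$. Since
$$\theta_\lambda=\exp\!\big(\pi i(|\lambda+\rho|^2-|\rho|^2)/13\big),$$
we get $\theta_{\pi\lambda}=\theta_\lambda^{25}=\theta_\lambda^{-1}$. Apply Theorem B with $\mathcal C'=\mathcal C^{\rm rev}$. ∎

**Proposition 8.** *The category $\mathcal C(\mathfrak e_8,4)$ has a nontrivial braided auto-equivalence.*

*Proof.* We use a case of the Walton–Feingold–Fredenhagen formula [FF]. Suppose $(\mu,\tilde\alpha)=k$. Then $N_{\lambda\mu}^\mu$ is the dimension of the space of zero-weight vectors, in the classical module of highest weight $\lambda$, that are killed by $e_{\tilde\alpha}$ and by every $e_j^{\mu_j+1}$.

For $\mu=2\omega_1$, these are the $\mathfrak{so}_{16}$-invariant vectors killed by $e_1^3$. By the Cartan–Helgason theorem, a nonzero invariant exists exactly when all $\lambda_i$ are even, and it is then unique up to a scalar. In $P_4$ this leaves $\lambda=0,2\omega_1,2\omega_8$. These have squared length at most $16$, whereas $|3\alpha_1|^2=18$. So the condition involving $e_1^3$ is automatic, and $X=V_{2\omega_1}$ satisfies
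$$X\otimes X=\mathbf 1\oplus X\oplus V_{2\omega_8}.$$

The $3875$-dimensional module has an $(\mathfrak e_7\oplus\mathfrak{sl}_2)$-invariant vector. The same formula therefore gives $V_{\omega_1}\subset V_{2\omega_8}^{\otimes2}$. By (2), $V_\psi\subset V_{\omega_1}^{\otimes2}$. So $X$ generates $\mathcal C$ and is trivalent.

Suppose that every braided auto-equivalence is trivial. By Lemma 5, all morphisms between powers of $X$ are generated by $c^{\pm1},m,s,\cap,\cup$. Here $\mathcal W=\mathrm{span}\{1,E,I\}$, so Lemma 6 applies with $e=0$. It shows that $\mathrm{End}(X^{\otimes n})$ is spanned by the identity and by morphisms factoring through lower powers.

Thus each $X^{\otimes n}$ contains at most one simple object that is absent from lower powers. By induction, a fusion automorphism fixing $X$ fixes every simple object.

But $X$ is the only simple object of its dimension [GRW, Table 3, where it is written $2\omega^7$]. So the nontrivial invariant in (F2) fixes $X$. This is a contradiction. ∎

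## 5. Proof of Theorem C, apart from $D_r$ at level 2

### 5.1. The seven exceptional cases

In these cases $\mathcal C_{\rm ad}$ is modular and has no nontrivial invertible objects. It equals $\mathcal C$, except for $(E_7,3)$, where $\mathcal C=\mathcal C_{\rm ad}\boxtimes\mathcal C_{\rm pt}$.

It has no nontrivial factorisation. Otherwise its generator $V_\psi$ would be $X_1\boxtimes X_2$, with $X_i\ne\mathbf 1$ and $\mathbf 1\oplus X_i\subset X_i\otimes X_i$. Since $\dim\mathrm{End}(V_\psi\otimes V_\psi)\le5$, both inclusions would be equalities. Then $\mathcal C_{\rm ad}$ would have rank $4$, whereas its rank is at least $6$.

By (F3), each auto-equivalence of $\mathcal C_{\rm ad}$ preserves or reverses the braiding. Reversal forces the Gauss sum to be real, so the central charge must lie in $4\mathbb Z$. In the order listed in (F1), the central charges of $\mathcal C_{\rm ad}$ are, modulo $8$,
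$$18,\quad \tfrac{496}{17},\quad \tfrac{248}7,\quad13,\quad16,\quad6,\quad7.$$
So reversal can occur only for $(F_4,4)$. In the other cases every auto-equivalence induces an automorphism invariant. Theorem A, (F2) and §4.4 now give the stated groups.

### 5.2. Simple currents

Say that an auto-equivalence $F$ has *defect* $b$, a bicharacter of $U$, if
$$c_{FX,FY}=b(|X|,|Y|)\,F(c_{X,Y})$$
under the tensor structure of $F$. Taking traces gives
$$\theta_{FX}=b(|X|,|X|)\,\theta_X.\tag{7}$$
By Theorem A, the defect identifies the gauge group with the group of alternating bicharacters.

Suppose a permutation is induced by a functor having a defect. Then its lifts correspond bijectively to the bicharacters satisfying (7). In particular, it has a braided lift exactly when it preserves twists.

Let $M:A\times U\to\mathbb C^\times$ be the perfect pairing given by the double braiding. The following is a form of the simple current construction of [EM].

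Let $\sigma\in\mathrm{Hom}(U,A)$, and suppose $\theta_{\sigma(g)}=\beta(g,g)$ for some bicharacter $\beta$. By the classification of pointed braided categories [EGNO, §8.4], $\sigma$ lifts to a braided functor $(\mathrm{Vec}_U,\beta)\to\mathcal C$. The composite tensor functor
$$\mathcal C\longrightarrow\mathrm{Vec}_U\boxtimes\mathcal C\longrightarrow\mathcal C\boxtimes\mathcal C\xrightarrow{\ \otimes\ }\mathcal C$$
sends $X$ to $\sigma(|X|)\otimes X$. It is an equivalence if $g\mapsto g+|\sigma g|$ is bijective. By the hexagon identities, its defect is $M(\sigma g,h)\beta(g,h)$.

Apart from $(E_8,2)$, the nontrivial invertible objects are the $V_{k\omega}$ with $\omega$ minuscule. They have degree $k\omega$ and twist $e^{\pi ik(\omega,\omega)}$. The value of $(\omega,\omega)$ is $4/3$ for $E_6$ and $3/2$ for $E_7$. For $D_r$ it is $1$ on the vector class $\mathsf v$, and $r/4$ on the spinor classes $\mathsf s,\mathsf c$.

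### 5.3. The standard cases

For $E_8,F_4,G_2$, and for $(E_7,2)$, all standard automorphisms are trivial. These cases follow from (F1), Theorem A and §5.1. Two situations remain.

**(a) $k$ is coprime to $|U|$.** Then $\mathcal C=\mathcal C_{\rm ad}\boxtimes\mathcal C_{\rm pt}$. Standard automorphisms act on the first factor through $\Gamma$. This action is faithful for $k\ge3$ and trivial for $k\le2$. By Theorem A,
$$\mathrm{Eq}(\mathcal C)=\bar\Gamma\times\mathrm{Eq}(\mathcal C_{\rm pt}),\qquad\mathrm{EqBr}(\mathcal C)=\bar\Gamma\times O(A,\theta).$$

If $A$ is cyclic, it has order at most $4$. Both pointed groups then equal $\mathrm{Aut}(A)=\{\pm1\}$.

Otherwise $A=\mathbb Z_2^2$. Its nontrivial elements have twists $-1,\zeta,\zeta$, where $\zeta=e^{\pi ikr/4}$.

* If $4\mid r$, the associator is trivial, so $\mathrm{Eq}(\mathcal C_{\rm pt})=\mathbb Z_2\times S_3$. The group $O(A,\theta)$ is $S_3$ if $\zeta=-1$, and $\mathbb Z_2$ if $\zeta=1$.
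* If $r\equiv2\pmod4$, the associator is trivial on exactly one subgroup of order $2$. Only the transposition of the other two can lift, and it has a braided lift. So $\mathrm{Eq}(\mathcal C_{\rm pt})=\mathbb Z_2^2$ and $O(A,\theta)=\mathbb Z_2$.

**(b) $k\ge3$ is not coprime to $|U|$.** The twist formula shows that $\theta|_A$ is the diagonal of a bicharacter. Also $g\mapsto|\sigma g|$ is nilpotent for every $\sigma$. So every $\sigma\in\mathrm{Hom}(U,A)$ is realised by §5.2.

Distinct pairs in $\mathrm{Hom}(U,A)\times\Gamma$ give distinct permutations. To see this, evaluate on minuscule weights, whose nonzero affine labels are $1$ and $k-1\geq2$.

If $U$ is cyclic, then $\Gamma$ commutes with the simple current maps. These compose by the rule $a*a'=a+a'+kaa'$ on $\mathbb Z_{|U|}$. This gives $\mathbb Z_3$ for $E_6$ and $\mathbb Z_2$ for $E_7$. For $D_r$ with $r$ odd, it gives $\mathbb Z_4$ if $4\mid k$ and $\mathbb Z_2^2$ otherwise.

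The condition for a braided lift is
$$M(\sigma g,g)\,\theta_{\sigma g}=1\quad\text{for all }g\in U.\tag{8}$$
For $E_7$ and odd $D_r$, it has one nontrivial solution if $k\equiv2\pmod4$, and none if $4\mid k$. For $E_6$ it has none.

Now let $U=\mathbb Z_2^2$. The simple current functors act trivially on $U$. So both $\sigma$ and the defect multiply under composition. Hence $\mathrm{Eq}(\mathcal C)=\Sigma\rtimes\Gamma$, where
$$\Sigma=\{(\sigma,b):b(g,g)=M(\sigma g,g)\theta_{\sigma g}\text{ for all }g\}.$$
This is a subgroup of order $32$ in the elementary abelian group $\mathrm{Hom}(U,A)\times\mathrm{Bichar}(U)$, and $\Gamma$ acts on it naturally.

Write $M(\sigma g,h)=(-1)^{B(g,h)}$. If $8\mid rk$, then $\theta|_A=1$, and (8) says that $B$ is alternating. This gives $\mathrm{EqBr}=\mathbb Z_2\times\Gamma$.

Otherwise $\theta_a=M(a,\mathsf v)$, and (8) says that $B(\mathsf s,\mathsf c)=B(\mathsf c,\mathsf s)=0$. The two remaining entries of $B$ are exchanged by $\Gamma$. This gives the dihedral group of order $8$.

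## 6. Type $D_r$ at level 2

We work directly from (3). For even $r$, the level $2$ list in the arXiv version of [Ga] omits some simple current automorphisms, so we do not use it. The twists are
$$\theta_{Y_j}=e^{2\pi i(2r-1)j^2/4r},\qquad\theta_{S_\pm}=-\theta_{ZS_\pm}=e^{2\pi i(2r-1)/16},\qquad\theta_Z=1,\qquad\theta_{a_\pm}=i^r.$$

### 6.1. An upper bound

For $r>4$, dimensions show that every auto-equivalence fixes $\mathsf v=|Y_1|$. For $r=4$ we can arrange this by composing with an element of $\Gamma$.

Let $F$ fix $\mathsf v$. Then $F(Y_1)=Y_t$ for some $t$. The stabiliser of $Y_1$ in $A$ is $\{\mathbf 1,Z\}$, so $F(Z)=Z$. By (3), $F(Y_j)=Y_{tj}$, and therefore $t\in\mathbb Z_{2r}^\times/\{\pm1\}$.

The permutation of the spinors lies in the group $K$ of permutations commuting with $Z\otimes-$ and with duality. This group is $\mathbb Z_2^2$ for odd $r$, and dihedral of order $8$ for even $r$. The action on the spinors determines that on $a_\pm$, since $a_\pm$ is the only nontrivial invertible summand of $S_\pm\otimes S_\pm$.

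**Lemma 9.** *We have $t^2\equiv1\pmod{2r}$.*

*Proof.* The functor $F$ induces a twist-preserving auto-equivalence $\tilde F$ of $\mathcal Z(\mathcal C)=\mathcal C\boxtimes\mathcal C^{\rm rev}$. It is compatible with the forgetful functor $X\boxtimes Y\mapsto X\otimes Y$.

For a spinor $S$, write $\tilde F(S\boxtimes\mathbf 1)=X\boxtimes Y$. Then $X\otimes Y$ is a spinor. So one factor is a spinor and the other is invertible. All spinors have the same value of $\theta^4$, which is $i$ or $-i$. Invertibles have $\theta^4=1$. The equation $\theta_S=\theta_X\theta_Y^{-1}$ therefore forces $Y$ to be the invertible factor.

The spinors generate $\mathcal C$. Hence $\tilde F(Y_1\boxtimes\mathbf 1)=(a^{-1}\otimes Y_t)\boxtimes a$ for some $a\in A$. Comparing twists gives
$$\theta_{Y_1}=M(a^{-1},\mathsf v)\,\theta_{Y_t}=\pm\theta_{Y_t}.$$
Squaring proves the lemma. ∎

Put $\mathcal T=\{t\in\mathbb Z_{2r}:t^2=1\}/\{\pm1\}$. The permutations induced by auto-equivalences fixing $\mathsf v$ form a subgroup of $\mathcal T\times K$. We now show that they form the whole group.

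### 6.2. Realising the bound

All of $K$ is realised, with $t=1$, by the diagram involution and the simple current functors with $\sigma$ valued in $\{\mathbf 1,Z\}$.

Define a character of $\mathcal T$ by
$$\epsilon(t)=\theta_{Y_t}/\theta_{Y_1}=(-1)^{(t^2-1)/2r}.$$
It is trivial unless $4\mid r$. If $4\mid r$, then $\epsilon(r+1)=-1$. In that case $t=r+1$ is realised by a simple current functor with $\sigma(\mathsf v)=a_+$.

By the Chinese remainder theorem, $\ker\epsilon\cong\mathbb Z_2^{p-1}$. Each of its elements has a representative satisfying
$$t\equiv-1\pmod n,\qquad t\equiv1\pmod{2r/n},$$
where $n$ is an odd divisor of $r$ coprime to $2r/n$.

**Lemma 10.** *Each such $t$ is realised by a braided auto-equivalence.*

*Proof.* We recall the following from [VZ, ENO, DN]. A nonzero algebra $R$ in a braided fusion category is *Azumaya* if the two canonical morphisms
$$R\otimes R^{\rm op}\to\underline{\mathrm{End}}(R),\qquad R^{\rm op}\otimes R\to\underline{\mathrm{End}}(R)^{\rm op}$$
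are isomorphisms. The two induction functors $\alpha^\pm$ to $R$-bimodules are then tensor equivalences. The composite $\partial_R=(\alpha^-)^{-1}\alpha^+$ is a braided auto-equivalence.

Let $\mathcal B$ be the de-equivariantisation of $\mathcal C_0=\langle Y_1\rangle$ by $\langle Z\rangle\simeq\mathrm{Rep}(\mathbb Z_2)$. It is braided, it has dimension $2r$, and $\mathcal C_0=\mathcal B^{\mathbb Z_2}$.

The image of $Y_1$ is a self-dual sum of two invertible objects, and these generate $\mathcal B$. They cannot both have order at most $2$, since $2r\ge8$. So they are mutually inverse. Thus $\mathcal B$ is pointed with group $\mathbb Z_{2r}$, the image of $Y_j$ is $j\oplus(-j)$, and $j$ has twist $\theta_{Y_j}$.

Let $H\subset\mathbb Z_{2r}$ be the subgroup of order $n$. On $H$ the associator is trivial, and the braiding is a nondegenerate symmetric bicharacter $\beta$. Let $R=\bigoplus_{y\in H}y$ be the group algebra. In each degree, the two canonical morphisms have matrices $(\beta(y,y')^{\pm1})$, up to rescaling rows and columns. So $R$ is Azumaya in $\mathcal B$.

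If $y$ lies in the subgroup of order $2r/n$, it centralises $R$, and $\alpha^+(y)=\alpha^-(y)$. If $y\in H$, then $\alpha^\pm(y)$ is the regular bimodule with one action twisted by $\beta(y,\cdot)^{\pm1}$. So $\alpha^+(y)\cong\alpha^-(-y)$. Hence $\partial_R$ acts on $\mathbb Z_{2r}$ as multiplication by $t$.

Since $H^2(H,\mathbb C^\times)=0$, the $\mathbb Z_2$-action preserves the isomorphism class of the algebra $R$. Equivariant structures on $R$ are splittings of an extension of $\mathbb Z_2$ by $\mathrm{Aut}(R)=\widehat H$. One exists because $n$ is odd.

So $R$ lifts to an algebra $\tilde R$ in $\mathcal C_0\subset\mathcal C$. The braided functor $\mathcal C_0\to\mathcal B$ reflects isomorphisms, so $\tilde R$ is Azumaya. The auto-equivalence $\partial_{\tilde R}$ of $\mathcal C$ preserves $\mathcal C_0$, and there it is compatible with $\partial_R$. Therefore it sends $Y_1$ to $Y_t$. ∎

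### 6.3. The groups

All of $\mathcal T\times K$ is now realised by functors having a defect. The twist-preserving elements are those with $\epsilon(t)=1$ that preserve $\{S_+,S_-\}$. Restoring triality when $r=4$, we obtain
$$\mathrm{EqBr}(\mathcal C)=\Gamma\times\mathbb Z_2^{p-1}.$$

For odd $r$ the gauge group is trivial. So $\mathrm{Eq}(\mathcal C)=\mathcal T\times K=\mathbb Z_2^{p+1}$.

For even $r$, let $N$ be the subgroup acting trivially on $U$. Then $\mathrm{Eq}(\mathcal C)=N\rtimes\Gamma$, and $|N|=8|\mathcal T|$ by Theorem A. By (7), the values $b(\mathsf s,\mathsf s)$ and $b(\mathsf c,\mathsf c)$ of the defect determine the action of $F\in N$ on the spinors. So $F\mapsto(b,t)$ is an injective homomorphism on $N$. Comparing orders gives
$$N\cong\{(b,t)\in\mathrm{Bichar}(U)\times\mathcal T:\ b(\mathsf v,\mathsf v)=\epsilon(t)\}.$$
The group $\Gamma$ acts naturally on $b$ and trivially on $\ker\epsilon$.

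* If $r\equiv2\pmod4$, then $N=\{b:b(\mathsf v,\mathsf v)=1\}\times\ker\epsilon\cong\mathbb Z_2^3\times\mathbb Z_2^{p-1}$.
* If $4\mid r$, then $\mathcal T=\langle r+1\rangle\times\ker\epsilon$. So $N\cong\mathrm{Bichar}(U)\times\ker\epsilon\cong\mathbb Z_2^4\times\mathbb Z_2^{p-1}$.

This completes the proof of Theorem C. ∎
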